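# Competitive Prices with Costly Search: Word of Mouth in Large Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every consumer must pay to search, and price quotes travel through a social network one link per period. We ask whether fast communication makes such a market competitive. On expanding networks, which include all large bounded-degree expanders, it does so for any number of firms and any search cost below the value of the good. A reservation price equilibrium with trade exists, and in all such equilibria prices converge to marginal cost while the share of consumers who search vanishes exponentially. Consumers then bear the full search cost in the form of delay. On lattices, by contrast, fast communication destroys trade. On random graphs with given bounded degrees, the competitive limit obtains if and only if nobody has exactly one friend and some consumers have at least three.

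**JEL Classification:** D43, D83, D85

**Keywords:** Consumer Search; Diamond Paradox; Word of Mouth; Network Expansion.

## 1 Introduction

Two classic arguments suggest that markets cannot be competitive when information is costly. Diamond (1971) shows that firms hold up consumers who must pay to see another price. Grossman and Stiglitz (1980) show that nobody will pay for information that others obtain for free. Word of mouth (WOM) appears to escape the first problem only by running into the second. It lets consumers compare prices at no cost, but somebody has to find those prices.

Atayev and Janssen (2024) study this tension in a duopoly with sequential search. They show that WOM supports trade when search is cheap, but that market power survives even in very dense networks. As communication becomes fast, the largest search cost compatible with trade falls to zero. In their analysis a quote either stops after one link or reaches everybody at once. They set aside the case in which it reaches friends after one period, friends of friends after two, and so on (Section 5.1 of the arXiv version).

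In this paper we analyze that case, for any number of firms, and find that it reverses the conclusion. Let $\delta$ be the discount factor per link. On an expanding network, every reservation price equilibrium with trade has prices within order $(1-\delta)\ln\frac1{1-\delta}$ of marginal cost, and such an equilibrium exists. This holds with just two firms, and it holds when one search costs almost as much as the good is worth. No consumer searches for free and no consumer searches twice.

The reason is that relaying separates two delays. The wait for the *first* quote grows as fewer consumers search, and it adjusts until searching is worth its cost. The wait for *further* quotes stays short, because the number of people within reach grows geometrically. The first delay rewards those who acquire information, while the second determines market power. Competitive prices and costly information can therefore coexist. The cost does not disappear, however. Free-riders lose as much by waiting as searchers spend on search.

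The geometry of the network is essential. On a lattice of any dimension, the second quote takes about as long to arrive as the first, Diamond's argument applies, and fast communication leaves no reservation price equilibrium with trade. If some consumers live in small isolated groups, prices stay bounded away from marginal cost. Together these results determine which random graphs, of the kind used by Atayev and Janssen, deliver the competitive limit.

Earlier resolutions of the Diamond paradox rely on consumers with zero search cost (Stahl, 1989), product differentiation (Wolinsky, 1986), or a search technology that sometimes returns several prices (Burdett and Judd, 1983). We use the equal-profit logic of Varian (1980) and Burdett and Judd, but the number and timing of quotes are determined here by consumers' search and waiting decisions. Galeotti (2010) obtains marginal cost pricing through WOM when the first search is free and the network becomes dense. We keep every search costly and hold the network fixed. Campbell (2019) and Campbell, Ushchev and Zenou (2024) study pricing when awareness of differentiated products spreads by WOM.

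The paper also relates to work on strategic delay and free-riding in social learning, such as Chamley and Gale (1994) and Board and Meyer-ter-Vehn (2024). That delay can dissipate the gains from observing others is a familiar theme there. Hann-Caruthers, Pan and Tamuz (2024) show that patient agents learn an unknown state on directed trees but not on lines. Their contrast resembles ours, but their model has no firms. Here the object of learning is chosen by firms in response to the way it spreads.

Section 2 sets out the model. Section 3 gives the main result, and Section 4 treats networks that do not expand. Section 5 concludes, and the longer proofs are in the Appendix.

## 2 The Model and Preliminary Results

There are $n\ge2$ firms that produce a homogeneous good at zero cost. We allow $n=\infty$, meaning a continuum of firms, in which case two searches never visit the same firm. Each consumer wants one unit and values it at $1$. A search costs $s\in(0,1)$. Time runs over $t=0,1,2,\dots$, and everybody discounts by $\delta\in(0,1)$. We write $\rho=1-\delta$, so that fast communication means small $\rho$.

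The population is large. We describe the network by the random rooted graph $G$ that surrounds a randomly drawn consumer, as in a local limit of finite networks (Benjamini and Schramm, 2001). Everybody has between $1$ and $\Delta$ friends, and the consumer at the root has at least two with positive probability. Let $N_t$ be the number of other consumers within $t$ links of her, with $N_0=0$, and let $K_t=N_t-N_{t-1}$. Then $N_1\le\Delta$ and $N_{t+1}\le\Delta N_t$ for $t\geq 1$.

A leading example is the *random graph* with degree distribution $\phi$. The root has $k$ friends with probability $\phi(k)$. Every other consumer independently has $k-1$ further friends with probability proportional to $k\phi(k)$.

The timing is as follows. Firms set prices simultaneously, once and for all. At the start of each period $t\ge1$, a consumer learns all quotes (firm and price) that her friends knew at the end of the previous period. Everybody relays quotes, whether or not she has bought. A consumer observes her growing list of quotes, but not the network.

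A consumer who has not yet bought then either *waits* or *goes shopping*. A shopper may search sequentially among the firms she does not know, in random order and at cost $s$ each. In the same period she buys at the lowest price she knows, or leaves the market. Ties between firms are broken uniformly.

Let $F$ be each firm's price distribution, with support between $\underline p$ and $\bar p$. The reservation price $r$ solves $E[\max\{r-p,0\}]=s$. Like Atayev and Janssen, we study symmetric *reservation price equilibria* (RPE), in which $F(r)=1$ and a consumer who knows a price of at most $r$ does not search. Thus $r=E[p]+s$, and only uninformed consumers search. A firm that charges more than $r$ sells nothing, because a shopper would search on. Searching gives an uninformed consumer
$$U=1-E[p]-s=1-r .$$

Let $q_t$ be the probability that an uninformed consumer searches in period $t$. An *RPE with trade* consists of $F$, probabilities $q_t$ that are not all zero, and a purchase rule, such that consumers act optimally and $F$-almost every price maximizes expected discounted profit. Beliefs are passive: unobserved prices are regarded as independent draws from $F$, also after a deviation. As usual, there is in addition an equilibrium in which prices are prohibitive and nobody searches.

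Consider a consumer who has not searched. Let $J_t$ be the number of firms on her list in period $t$, and let $t_j$ be the first period with $J_t\ge j$. Let $p_j$ be the price of the $j$th firm she hears of, with random order within a period. Who searches does not depend on prices, so the $p_j$ are independent draws from $F$, independent of $G$ and $(J_t)$. If $\sigma$ is her period of purchase, a firm that charges $p\le r$ earns $pD(p)$, where
$$D(p)=\sum_{t}\delta^t\Pr(\text{she searches in } t)+\sum_{j\ge1}E\big[\delta^\sigma\mathbf 1\{\text{she buys from the $j$th firm}\}\,\big|\,p_j=p\big].$$
For finite $n$, this is demand multiplied by $n$. We write $\pi$ for equilibrium profit, which in this normalization equals total discounted revenue.

**Lemma 1.** *For each history $h=(J_1,\dots,J_t)$ with $J_t\ge1$ there is a threshold $r_h\in[\rho,1]$ such that the consumer buys if her best price is below $r_h$ and waits if it is above.*

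*Proof.* Her value of waiting with best price $p$, denoted $W_h(p)$, lies in $[0,\delta]$ and is $\delta$-Lipschitz in $p$. Hence $1-p-W_h(p)$ decreases at a rate of at least $\rho$. It is nonnegative at $p=\rho$ and nonpositive at $p=1$. ∎

**Lemma 2.** *In any RPE with trade, $U>0$ and $q_0>0$. Whenever $q_t>0$,*
$$(U+s)\,E\big[\delta^{t_1-t}\,\big|\,t_1>t\big]\le U. \tag{1}$$

*Proof.* An uninformed consumer can wait for her first quote and buy at that price, which is then worth $1-E[p]=U+s$. This gives (1). The left side is positive because a friend may search in period $t$, so $U>0$. Suppose search first occurs in a period $t>0$. Then an uninformed consumer's value is $U$ in that period and in all earlier ones. Waiting in period $0$ thus yields $\delta U<U$, which contradicts $q_0=0$. ∎

## 3 Active Markets on Expanding Networks

If a share $q$ of consumers search in period $0$ and nobody searches later, the share informed by period $t$ is
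$$I_t(q)=1-E\big[(1-q)^{N_t+1}\big].$$
We call the network *$\beta$-expanding*, for $\beta\in(0,1]$, if
$$I_{t+1}(q)-I_t(q)\ \ge\ \beta\, I_t(q)\big(1-I_t(q)\big)\qquad\text{for all } t\ge0 \text{ and } q\in(0,1). \tag{2}$$
In words, news spreads at least as fast as along a logistic curve, as in Bass (1969). The condition concerns the network alone and allows for clustering and unequal degrees.

**Lemma 3.** *The following networks are $\beta$-expanding for some $\beta>0$:*

*(a) the random graph with $\phi(1)=0$ and $\phi(2)<1$;*

*(b) any local limit of growing expanders, that is, of networks in which, for a fixed $\alpha\in(0,1]$, every set $S$ of at most half the consumers has at least $\alpha|S|$ friends outside $S$.*

We can now state the main result.

**Theorem 1.** *Let the network be $\beta$-expanding. There is a constant $C^*$, depending only on $\beta$ and $\Delta$, with the following property. Let $\delta\ge1/2$, put*
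$$\varepsilon=C^*(1-\delta)\ln\frac1{1-\delta},$$
*and suppose $\varepsilon\le s\le1-\varepsilon$. Then, for every $n\in\{2,3,\dots,\infty\}$:*

*(i) an RPE with trade exists;*

*(ii) in every RPE with trade, all prices are at most $\varepsilon$;*

*(iii) in every RPE with trade, search occurs only in period $0$, by a share $q\le\exp\!\big(-\frac{s}{C^*(1-\delta)}\big)$ of consumers, and consumer surplus lies between $1-s-\varepsilon$ and $1-s$.*

Any fixed $s\in(0,1)$ satisfies the hypothesis once $\delta$ is close to one.

The intuition is as follows. Let $T$ be the period in which half the population has become informed. By (2), $T$ is of order $\ln(1/q)$, and most consumers receive their first quote within a few periods of $T$. Indifference between searching and waiting requires $\delta^T\approx1-s$. An exponentially small $q$ achieves this, however fast communication is. In the models of Atayev and Janssen this margin of adjustment is absent, since a free-rider who is informed by friends waits only one period.

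When news does arrive, it arrives in a burst. A share of consumers that is bounded away from zero hears of two firms in the same period. Almost everybody hears of many firms, or of all of them, within order $\ln(1/\rho)$ further periods. Waiting that long is nearly free, so almost all prices must lie close to the highest price. But the most expensive firm loses all consumers who hear of two firms, and with nearly equal prices that loss can be made up only if margins are small.

One difficulty remains. Consumers who hear of several firms might hold out for a rare bargain, so that undercutting would not win them. We show that few consumers can wait long. Otherwise a firm charging a tiny price would reach so many of them that it would earn more than $\pi$.

The theorem has a stark welfare implication. Total surplus is at most $U+E[p]=1-s$, as if every consumer had searched, although almost none does. A planner who made a share $\rho$ of consumers search, and had the others buy at their first quote, would obtain $1-O(\rho\ln(1/\rho))$. Equilibrium delay thus dissipates all the savings that WOM makes possible.

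Both the price bound and the lower limit on $s$ are tight up to the logarithm. The most expensive firm sells only to consumers who know no other firm, and these accept any price below $\rho$. Hence $\bar p\ge\rho$.

For the limit on $s$, take $n=2$. Some consumers must wait in period $0$, since otherwise both firms would charge $r$, contradicting $r=E[p]+s$. Waiting yields at most $\delta(U+2s)$, so $U\le2s/\rho$. When $s/\rho\to0$ we therefore recover the monopoly limit of Atayev and Janssen. What matters is which of the two frictions vanishes faster.

## 4 Networks That Do Not Expand

Suppose first that friendships are local. We call the network *$d$-dimensional*, for $d\ge1$, if there are constants $0<a\le a'$ such that, with probability one,
$$a\,t^{d-1}\le K_t\le a'\,t^{d-1}\qquad\text{for all }t\ge1 .$$
The lattice $\mathbb Z^d$ is an example.

**Theorem 2.** *Let the network be $d$-dimensional and fix $s\in(0,1)$. There is a $\bar\delta<1$ such that, for $\delta>\bar\delta$ and any number of firms, no RPE with trade exists.*

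Searchers must again be rewarded by a delay of order $1/\rho$. On a lattice, this means that quotes arrive at a rate of order $\rho$ per period. They rarely arrive together, and waiting for another one is expensive. The cheapest firm can then raise its price and keep almost all its customers, as in Diamond (1971). The proof allows for any pattern of search over time.

Expansion also fails if some consumers are cut off from the rest. They must eventually search, which gives firms a captive demand.

**Proposition 1.** *Suppose that with positive probability a consumer belongs to a finite component of the network, and fix $s\in(0,1)$. There is a $c>0$ such that $E[p]\ge c$ in every RPE with trade, for all $\delta\ge1/2$ and all $n$.*

A random graph with $\phi(2)=1$ is a line, and one with $\phi(1)>0$ contains isolated pairs. Our results therefore cover every bounded degree distribution.

**Corollary 1.** *Fix $s$, $n$ and a random graph with degree distribution $\phi$, and let $\delta\to1$.*

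*(a) If $\phi(1)=0$ and $\phi(2)<1$, RPE with trade eventually exist, and all their prices converge to marginal cost.*

*(b) If $\phi(2)=1$, eventually no RPE with trade exists.*

*(c) If $\phi(1)>0$, the expected price in any RPE with trade is bounded away from marginal cost.*

The average number of friends plays no role here. Three friends each are enough for the competitive limit, while a lattice of very high degree cannot even sustain trade.

## 5 Conclusion

Costly search is compatible with competitive prices when quotes are relayed quickly through an expanding network. Such a network makes the first quote slow enough to reward search and the following quotes fast enough to discipline firms. Local networks cannot do both.

Our results concern symmetric reservation price equilibria in which consumers do not know their position in the network. If they did, the badly placed would presumably be the ones to search, and the argument would have to change. We have also taken relaying to be automatic. Finally, we have not determined the outcome on networks whose growth lies between polynomial and exponential.

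## Appendix A: Proofs

Throughout, $\Lambda=\ln(1/\rho)$, and $w_t$ is the value of waiting to a consumer who is uninformed in period $t$.

### Proof of Lemma 3

(a) Let $\tau$ and $\hat\tau$ be the generating functions of the root's number of friends and of a friend's number of further friends. The latter number is at least one, and it is at least two with some probability $\alpha>0$. Hence $\hat\tau(y)\le y\,(1-\alpha(1-y))$.

Put $y_{-1}=1$ and $y_t=(1-q)\hat\tau(y_{t-1})$. Then $1-I_t=(1-q)\tau(y_{t-1})$. Write $z=1-y_{t-1}$. Since $y_t\le y_{t-1}$ and $\tau(y)/y$ is nondecreasing,
$$\frac{1-I_{t+1}}{1-I_t}\le\frac{y_t}{y_{t-1}}\le(1-q)(1-\alpha z)\le1-\max\{q,\alpha z\}.$$
As $I_t\le q+\Delta z$, condition (2) holds with $\beta=\alpha/(2\Delta)$.

(b) Let a set contain a share $x$ of the consumers. Its outside friends make up a share of at least $(\alpha/\Delta)x(1-x)$. For $x\le1/2$ this is immediate. For $x>1/2$, apply the hypothesis to the complement and use the degree bound.

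Now take the set of consumers informed by period $t$. Whether a consumer belongs to it depends only on a neighborhood of bounded size, so the variance of its share vanishes as the network grows. The share therefore converges in probability to $I_t(q)$, and (2) holds with $\beta=\alpha/\Delta$. ∎

### Proof of Theorem 1

All constants, including those in $O(\cdot)$, depend only on $\beta$ and $\Delta$. We choose $C^*$ last. Since $\varepsilon\le1/2$, a large $C^*$ makes $\rho$ and $\rho\Lambda$ as small as needed. Put
$$b=1+\beta/2,\qquad L=\lceil\rho^{-5}\rceil,\qquad m=\min\{n,L\}.$$
For $q\in(0,1)$, let $T=T(q)$ be the first period with $I_T(q)\ge1/2$, and let $B=\delta^T$. By (2),
$$I_{t+1}\ge bI_t\ \ (t<T),\qquad 1-I_{t+1}\le\frac{1-I_t}{b}\ \ (t\ge T),\qquad T\le t+1+\log_b\frac1{I_t}\ \ (t\geq 0). \tag{3}$$

We first prove three claims.

**Claim 1.** *Suppose a share $q$ searches in period $0$ and nobody searches later. There are constants $C_0,c_0>0$ such that, with $\ell=\lceil C_0\Lambda\rceil$:*

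*(a) $q\le b^{-T}$ and $E[\delta^{t_1}]=B(1+O(\rho))$.*

*(b) $\Pr(t_m>T+\ell)\le\rho^3$ and $E[\delta^{t_1};\,t_1<T-\ell]\le\rho^3B$.*

*(c) If $T\ge\ell$, then $q\le\rho^3B$, and $A^*=E[\delta^{t_1};\,J_{t_1}=1]$ satisfies $c_0B\le A^*\le(1-c_0)B$.*

*Proof.* We have $\Pr(t_1>t)=(1-I_t)/(1-q)$ and $I_0=q$. So (3) gives $q\le b^{-T}$ and
$$\Pr(t_1\le T-j)\le b^{-j},\qquad \Pr(t_1>T+j)\le b^{-j}\qquad(j\ge0). \tag{4}$$
We may assume $\delta b\ge\sqrt b$. Part (a) follows. For large $C_0$, so do the second inequality in (b) and the first in (c).

Divide the firms into $m$ groups, each holding a share of at least $1/(2L)$. Each consumer independently visits a given group in period $0$ with a probability $q'\ge q/(2L)$. Since $I_T(\cdot)$ is concave and vanishes at zero, $I_T(q')\ge1/(4L)$. By (3), $T(q')\le T+1+\log_b(4L)$. Applying (4) to $q'$ and summing over groups gives
$$\Pr(t_m>T+\ell)\le4bL^2\,b^{-\ell},$$
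which is at most $\rho^3$ for large $C_0$.

For the lower bound on $A^*$, note that (2) implies $N_t\to\infty$ almost surely. Given $G$, take the first $t$ with $qN_t\ge1/2$. Then $qN_t\le\Delta/2$, so with probability at least $e^{-\Delta}/2$ exactly one consumer within distance $t$ has searched. In that event $J_{t_1}=1$. By (4), at least half of this probability has $t_1\le T+O(1)$.

For the upper bound, (4) yields a constant $\gamma>0$ and a period $t=T+O(1)$ with $\Pr(t_1=t)\ge2\gamma$. With probability at least $\gamma$, the graph satisfies $\Pr(t_1=t\mid G)\ge\gamma$. For such graphs, $(1-q)^{N_{t-1}}\ge\gamma$ and $qK_t\ge\gamma$. As $q\le\rho^3$, we have $K_t\ge2$.

Split the consumers at distance $t$ into two parts of size at least $K_t/3$. Each part contains a searcher with probability at least $1-e^{-\gamma/3}$, and two searchers visit different firms with probability at least $1/2$. Thus
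$$\Pr(t_1=t,\ J_t\ge2)\ge\gamma^2(1-e^{-\gamma/3})^2/2 .$$
Together with (a), this gives the upper bound. ∎

**Claim 2.** *Suppose a share $q$ with $T(q)\ge\ell$ searches in period $0$ and buys at once, while the other consumers never search and time their purchases optimally. Suppose that $\bar p<1$, that $F$-almost every price earns $\pi$, and that no price up to $\max\{\bar p,\rho\}$ earns more. Then $\bar p\le C_1\rho\Lambda$ for a constant $C_1\geq1$, and every price in $[2C_1\rho\Lambda,1]$ earns less than $\pi$.*

*Proof.* Write $D(p)=q+(1-q)M(p)$. Let $A(p)\le A^*$ be the part of $M(p)$ that comes from consumers who know only one firm when they buy. Let $\mu=E[\min\{p_2,\dots,p_m\}]$.

*Step 1: a lower bound on profit.* By Lemma 1, the price $\rho/2$ is accepted at once whenever it is the best price known. Hence $M(\rho/2)\ge A^*$, and $\pi\ge c_0\rho B/4$.

*Step 2: if $p\ge\mu+(2\ell+1)\rho$, then $A(p)\le3\rho^2B$.* Let $p_1=p$, and suppose the consumer buys in a period $\sigma$ with $J_\sigma=1$. This decision is independent of $p_2,p_3,\dots$. She could instead buy $2\ell$ periods later. She would then know $m$ firms, unless $t_1<T-\ell$ or $t_m>T+\ell$. By Claim 1(b), these exceptions have discounted probability at most $\rho^3B+\delta^{T-\ell}\rho^3\le3\rho^3B$. Optimality therefore requires
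$$(1-p)A(p)\ \ge\ \delta^{2\ell}(1-\mu)\big(A(p)-3\rho^3B\big)\ \ge\ (1-\mu-2\ell\rho)A(p)-3\rho^3B ,$$
and the bound follows.

*Step 3: the most expensive firm.* For $F$-almost every $p$, a firm charging $p$ makes no sales in ties. This is clear if $p$ is not an atom. If it is, then $p>0$ by Step 1. By Lemma 1, a slightly lower price would keep every sale, make it no later, and win the ties. Positive sales in ties would thus make undercutting profitable.

For such $p$, the $j$th firm sells to a consumer who knows several firms only if the first $\max\{j,2\}-1$ other prices exceed $p$. Hence
$$M(p)-A(p)\le\sum_{j\ge1}(1-F(p))^{\max\{j,2\}-1}.$$
Take a sequence of such prices that earn $\pi$, with $p\to\bar p$ and $F(p)\to1$. Along it,
$$\pi\le\bar p\,\big(q+(1-q)\limsup A(p)\big).$$
If $\bar p>\mu+(2\ell+1)\rho$, Step 2 gives $\pi\le4\rho^2B$, contradicting Step 1. Using also Claim 1(c), we obtain
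$$\bar p-\mu\le(2\ell+1)\rho,\qquad \pi\le(1-c_0/2)\,\bar pB. \tag{5}$$

Put $P^*=\min\{p_1,\dots,p_m\}$ and $\eta=2(2\ell+1)\rho$. Then
$$E[\bar p-P^*]\le E[\bar p-p_1]+\bar p-\mu\le2(\bar p-\mu)\le\eta. \tag{6}$$

*Step 4: if $\bar p\ge3\eta$, the event $\mathcal G=\{\sigma\le T+\ell,\ J_\sigma\le m\}$ has probability $1-O(\rho)$.* If $n\le L$, the consumer knows all firms in period $t_m$ and buys by then, since $\bar p<1$. The assertion follows from Claim 1(b).

Let $n>L$, and put $x=F(\rho/2)$. By (6) and Markov's inequality, $(1-x)^L\ge1/2$. Given $G$, let $\nu$ be the first $t$ with $qN_t\ge\rho^{-2}$, so that $qN_\nu\le\Delta\rho^{-2}$. By Chebyshev's inequality, the number of searchers within distance $\nu$ lies between $\rho^{-2}/2$ and $2\Delta\rho^{-2}$ with probability $1-O(\rho^2)$. That many searchers all visit different firms with probability at least $1-4\Delta^2\rho^{-4}/L=1-O(\rho)$. So the event
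$$\mathcal E=\{\rho^{-2}/2\le J_\nu<L,\ \ t_L\le T+\ell\}$$
has probability $1-O(\rho)$. On it, $\nu<T+\ell$.

Now let the $j$th firm charge $\rho/2$. It sells in period $t_j$ if the consumer has not bought earlier and the other firms she hears of in that period charge more. Firms she heard of earlier must charge more, or she would have bought. The event $\{\sigma\ge t_j\}$ does not depend on prices first heard in period $t_j$. Therefore
$$M(\rho/2)\ \ge\ \tfrac12\,E\sum_j\delta^{t_j}\mathbf 1\{\sigma\ge t_j,\ J_{t_j}\le L\}\ \ge\ \tfrac14\,\rho^{-2}\delta^{T+\ell}\Pr(\mathcal E,\ \sigma\ge\nu).$$
Since $(\rho/2)(1-q)M(\rho/2)\le\pi\le B$, we get $\Pr(\mathcal E,\ \sigma\ge\nu)=O(\rho)$. Finally, $\mathcal E\cap\{\sigma<\nu\}\subseteq\mathcal G$.

*Step 5: conclusion.* Suppose $\bar p\ge3\eta$. On $\mathcal G$, the consumer pays at least $P^*$ by period $T+\ell$. Since $\pi$ equals total discounted revenue, (6) gives
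$$\pi\ge(1-q)\,\delta^{T+\ell}\big(\bar p\Pr(\mathcal G)-\eta\big)\ge B\big((1-O(\rho\Lambda))\,\bar p-\eta\big).$$
Comparing with (5) yields $\bar p\le4\eta/c_0$. In either case, then, $\bar p\le C_1\rho\Lambda$, where we choose $C_1$ so that $C_1\rho\Lambda\ge4\eta/c_0$.

A price $p\ge2C_1\rho\Lambda$ exceeds $\bar p+(2\ell+1)\rho$. Hence $M(p)=A(p)$, and by Step 2 this price earns at most $4\rho^2B<\pi$. ∎

**Claim 3.** *There is a constant $C_2$ with the following property. Let $s\ge C_2\rho\Lambda$, $U>0$ and $u\ge1$. Suppose a share $q\in(0,1)$ searches in period $0$, nobody searches in periods $1,\dots,u-1$, and $w_{u-1}\ge U$. Then $w_u>U$, whether or not search is permitted from period $u$ on.*

*Proof.* Suppose first that $I_u<\rho U$. A consumer who is uninformed in period $u-1$ receives a quote in period $u$ with probability $(I_u-I_{u-1})/(1-I_{u-1})\le I_u$. Hence
$$U\le w_{u-1}<\delta\max\{U,w_u\}+\rho U,$$
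which implies $w_u>U$.

Suppose next that $I_u\ge\rho U$. By (3), $T\le u+1+\log_b(1/(\rho U))$. From period $\max\{T,u\}$ on, news from the initial searchers arrives with a hazard rate of at least $1-1/b$. Later searches can only bring the first quote forward. So the expected remaining wait for a quote is $O(\ln(1/(\rho U)))$. The consumer can buy at that quote, and Jensen's inequality gives
$$\ln\frac{w_u}{U}\ \ge\ \ln\Big(1+\frac sU\Big)-O\Big(\rho\ln\frac1{\rho U}\Big)\ \ge\ \big(s-O(\rho\Lambda)\big)\ln\Big(1+\frac1U\Big).$$
The last step uses $(1+1/U)^s\le1+s/U$ and $U\le1$. The right side is positive for large $C_2$. ∎

**Parts (ii) and (iii).** Take an RPE with trade and put $q=q_0$. By Lemma 2, $q>0$ and
$$E[\delta^{t_1}]\le\frac U{U+s}\le1-s .$$
If $q=1$, this reads $s\le\rho$, which is false. So $q<1$ and $w_0=U$. Applying Claim 3 for $u=1,2,\dots$ shows that nobody searches after period $0$.

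Claim 1(a) now gives $1-\rho T-O(\rho)\le1-s$. Hence $T\ge s/(2\rho)\ge\ell$ and $q\le b^{-s/(2\rho)}$. Since $\max\{\bar p,\rho\}\le r<1$, Claim 2 applies and gives $\bar p\le\varepsilon$. Consumer surplus is $U=1-s-E[p]$, which completes (iii).

**Part (i).** We find an equilibrium of an auxiliary game and then show that its restrictions do not bind. In this game, search is possible only in period $0$, searchers buy at once, and prices are capped at $\kappa=2C_1\rho\Lambda$. We may assume $\kappa<\varepsilon\le1/2$.

*Step 1: the range of $q$.* Put $H_0=2+2\kappa/\rho$. Choose an integer $T_0\ge\ell$, with $T_0=O(\Lambda)$, such that $b^{-T_0}\Delta^{H_0}\le\rho/2$. Define $\bar q$ by $I_{T_0}(\bar q)=1/2$. Then $T(\bar q)=T_0$, and $T(q)\ge T_0$ for all $q\le\bar q$. By Claim 1(a), for large $C^*$,
$$E[\delta^{t_1}]\ge1-s/2\quad\text{at }q=\bar q. \tag{7}$$
As $T(q)\to\infty$ when $q\to0$, we can also choose $\underline q\in(0,\bar q)$ with
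$$E[\delta^{t_1}]<1-s-\kappa\quad\text{at }q=\underline q. \tag{8}$$

Consider the histories $h$ with $J_t\ge1$ that have positive probability. This set is the same for all $q\in(0,1)$. It contains finitely many histories of each length, and their probabilities are polynomials in $q$. It includes the history $h^*$ of length one with $J_1=2$.

For every $F$ and every $q\le\bar q$, the threshold at $h^*$ is at least $\kappa$. Indeed, $\Pr(t_3\le H_0\mid h^*)\le q\Delta^{H_0}\le\rho/2$. If $t_3>H_0$, a consumer who holds the price $\kappa$ and waits gets at most $\max\{\delta(1-\kappa),\delta^{H_0-1}\}=\delta(1-\kappa)$. Thus $W_{h^*}(\kappa)\le\delta(1-\kappa)+\rho/2\le1-\kappa$.

*Step 2: demand.* Let $\Theta$ be the set of vectors $\theta=(q,(r_h),(x_h))$ with $q\in[\underline q,\bar q]$, $r_h\in[\rho,1]$, $r_{h^*}\ge\kappa$ and $x_h\in[0,1]$. It is convex, and compact in the product topology. Let $h_t=(J_1,\dots,J_t)$, and let $\sigma_j$ be the first period $t\ge t_j$ with $p\le r_{h_t}$. For $p\in[0,\kappa]$ and $x\in(0,1]$ define
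$$D(p,x;\theta)=q+(1-q)\,E\sum_{j\ge1}\delta^{\sigma_j}\prod_{i\ne j:\ t_i\le\sigma_j}\Big(1-\max\big(\{x\}\cup\{x_{h_t}:t_i\le t<\sigma_j\}\big)\Big),$$
where terms with $\sigma_j=\infty$ are zero.

To interpret this, suppose that $F$ is continuous, that $x_h=F(r_h)$, and that consumers buy when their best price is at most $r_h$. The $j$th firm can then sell only in period $\sigma_j$. It does so if every other firm known by then is more expensive and none has triggered an earlier purchase. Hence $D(p)=D(p,F(p);\theta)$, where the case $F(p)=0$ is obtained by letting $x\downarrow0$.

The function $D(p,x;\theta)$ is nonincreasing in $p$ and $x$, and left-continuous in $p$. Its $j$th term is at most $\delta^{\sigma_j}(1-x)^{j-1}$, so $D\le1/x$. Define
$$V(p,x;\theta)=\max_{0\le p'\le p}\,p'D(p',x;\theta).$$
For $p>0$, $V$ is strictly decreasing in $x$, because the history $h^*$ contributes $2\delta(1-q)\Pr(h^*)(1-x)$ to $D$ at every price up to $\kappa$.

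Moreover, $V$ is jointly continuous. Dropping the terms with $\sigma_j>H$ changes $V$ by at most $\delta^H/x$, and leaves finitely many histories. The truncated demand is continuous in $(x,q,(x_h))$, uniformly in the price and the thresholds. If $p$ and the thresholds move by at most $\zeta$, replacing $p'$ by $\max\{p'-\zeta,0\}$ makes no $\sigma_j$ larger. So the truncated $V$ moves by at most $\zeta/x$.

*Step 3: a fixed point.* Put
$$\pi_\theta=V(\kappa,1;\theta)>0,\qquad F_\theta(p)=\inf\{x\in(0,1]:V(p,x;\theta)\le\pi_\theta\}.$$
Then $F_\theta$ is nondecreasing, with $F_\theta(0)=0$ and $F_\theta(\kappa)=1$. We have $V>\pi_\theta$ for $x<F_\theta(p)$ and $V<\pi_\theta$ for $x>F_\theta(p)$. These strict inequalities survive small perturbations, so $F_\theta(p)$ is jointly continuous in $(p,\theta)$. Set $F_\theta=1$ above $\kappa$.

Define a map on $\Theta$ as follows:

- replace $r_h$ by the optimal threshold given $(F_\theta,q)$;
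- replace $x_h$ by $F_\theta(r_h)$;
- replace $q$ by the point of $[\underline q,\bar q]$ closest to $q+U-w_0$, with $U$ and $w_0$ computed from $(F_\theta,q)$.

By Step 1, the map sends $\Theta$ into itself. Waiting values are continuous in $\theta$, since their finite-horizon versions are continuous by backward induction and converge uniformly. Thresholds are continuous because $1-p-W_h(p)$ decreases at a rate of at least $\rho$. By the Schauder–Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. Take one, and write $F=F_\theta$ and $\pi=\pi_\theta$.

*Step 4: the fixed point is an RPE.* By the definition of $F$, no price up to $\kappa$ earns more than $\pi$. For $F$-almost every $p$, we have $F(p')<F(p)$ for all $p'<p$. For such $p$, $V(p,F(p);\theta)=\pi$, while $V(p',F(p);\theta)<\pi$ for all $p'<p$. The maximum defining $V(p,F(p);\theta)$ is therefore attained at $p$, so $p$ earns $\pi$. By Claim 2, prices above the cap earn less than $\pi$.

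If $q=\underline q$, then (8) gives $w_0\le E[\delta^{t_1}]<U$. If $q=\bar q$, then (7) gives $w_0\ge(1-s/2)(U+s)>U$. Neither is possible at a fixed point. So $q$ is interior and $w_0=U\ge1-s-\kappa>0$.

By Claim 3, $w_u>U$ for all $u\ge1$, so uninformed consumers would not use an option to search later. Finally, $\bar p\le\kappa<s\le r<1$, so informed consumers would not search either. We have an RPE with trade. ∎

### Proof of Theorem 2

Suppose an RPE with trade exists for arbitrarily small $\rho$. Constants now depend on $s$, $d$, $a$ and $a'$.

Give each consumer an independent coin for each period $u$, showing heads with probability $q_u$. She searches if she is uninformed and the coin shows heads. Call the period-$u$ coin of a consumer at distance $i\ge1$ from the root *due* in period $u+i$. Let $Y_t$ be the number of heads due in period $t$.

As long as the root has not searched, who has searched within her reach by period $t$ depends only on the coins due by then. She is uninformed exactly when none of these shows heads, and she hears of at most $Y_t$ new firms in period $t$. Put
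$$z_t=\sum_{u<t}q_u(t-u)^{d-1},$$
which is nondecreasing in $t$. Given $G$ and the past, $Y_t$ is a sum of independent indicators with mean between $az_t$ and $a'z_t$. In particular, $E[Y_t(Y_t-1)]\le(a'z_t)^2$.

*Step 1: quotes arrive slowly.* Let $j=\lfloor s/(4\rho)\rfloor$, and suppose $q_u>0$. A consumer who is uninformed in period $u$ receives a quote within $2j$ periods with probability at least $y=1-\exp(-ajz_{u+j})$. By (1), $(U+s)(1-s/2)\,y\le U$. This implies $y\le2U/s$ and, as $U+s\le1$, also $1-y\ge s/2$. Hence
$$ajz_{u+j}\le\frac y{1-y}\le\frac{4U}{s^2}.$$
For any $t\ge1$, let $u$ be the last period before $t$ with $q_u>0$. Then $z_t\le z_{u+j}(1+t/j)^{d-1}$, so
$$z_t\le C\rho U(1+\rho t)^{d-1}. \tag{9}$$

*Step 2: prices near the lowest price are accepted at once.* Let $H=\lceil3\Lambda/\rho\rceil$ and $x=c/\Lambda^{d-1}$, where $c\le s$ is a small positive constant. Put $p'=\underline p+x$. Then $p'\le r$, so $1-p'\ge U$.

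Consider a consumer with best price $p'$ in a period $t\le H$. Each new quote lowers her price by at most $x$. Waiting until a stopping time $\sigma>t$ therefore changes her payoff by at most
$$E\sum_{i=t+1}^{\sigma}\delta^{i-t-1}\big(a'xz_i-\rho U\big).$$
By (9), for small $c$ the bracket is at most $-\rho U/2$ whenever $i\le2H$. The terms with $i>2H$ add at most $CU\rho^3\Lambda^{d-1}$. The total is negative for small $\rho$. By Lemma 1, every best price up to $p'$ is accepted at once in periods $t\le H$.

*Step 3: the cheapest firm gains by raising its price.* Let
$$\bar D=\sum_t\delta^t\Pr(\text{she searches in }t)+E\sum_j\delta^{t_j}\mathbf 1\{\sigma\ge t_j\}.$$
This is the demand a firm would have if it sold immediately to every consumer who learns of it before buying. Clearly $D(p)\le\bar D$ for all $p\le r$, so $\pi\le\underline p\,\bar D$. Also $\bar D\ge\int D\,dF\ge U$, because a consumer's equilibrium payoff is at least $U$ and at most her expected discount factor at purchase.

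By Step 2, a firm charging $p'$ sells to everybody counted in $\bar D$, except possibly those who hear of it after period $H$ or in the same period as another firm. By (9),
$$\bar D-D(p')\le\sum_t\delta^t(a'z_t)^2+\sum_{t>H}\delta^ta'z_t\le C\rho U\le C\rho\bar D .$$
Equilibrium thus requires $(\underline p+x)(1-C\rho)\le\underline p$, and so $x\le C\rho$. This contradicts $x=c/\Lambda^{d-1}$ for small $\rho$. ∎

### Proof of Proposition 1

Choose $k$ and $\iota>0$ such that, with probability at least $\iota$, a consumer's component contains at most $k$ other consumers. If $E[p]\ge(1-s)/2$, there is nothing to prove. So assume $U\ge U_0=(1-s)/2$.

Put $H=\lceil\ln(2/U_0)/\rho\rceil$, so that $\delta^H\le U_0/2$. Choose an integer $R$ with $(1-U_0/2)^R<\iota2^{-k}$, and let $Z_t=\prod_{u<t}(1-q_u)$.

We show that $Z_{RH}<1/2$. If not, then $q_u<1$ for all $u<RH$, so waiting is optimal for an uninformed consumer throughout these periods. Divide them into $R$ blocks of length $H$. At the start of a block, her value is at least $U_0$. It is at most $\delta^H$ plus the probability of receiving a quote within $H$ periods. That probability is therefore at least $U_0/2$, and
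$$\Pr(t_1>RH)\le(1-U_0/2)^R<\iota2^{-k}.$$
But with probability at least $\iota Z_{RH}^k\ge\iota2^{-k}$, her component is small and nobody else in it has searched. This is a contradiction.

Let $u^*\le RH$ be the first period with $Z_{u^*}<1/2$. A consumer in a small component searches in period $u<u^*$ with probability at least $q_uZ_u^{k+1}\ge2^{-k}q_uZ_u$. Since $\sum_{u<u^*}q_uZ_u=1-Z_{u^*}>1/2$, the discounted mass of searchers is at least $\iota2^{-k-1}\delta^{RH}$. This is bounded away from zero for $\delta\ge1/2$.

A firm that charges $s\le r$ sells to every searcher who visits it, so $\pi$ is bounded away from zero as well. Finally, $\pi\le E[p]$, because no consumer pays more than the first price she learns. ∎
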